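\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\title[The hyperbolic Blaschke--Lebesgue problem in high dimensions]
{Exponential decay and a limiting rate in the hyperbolic Blaschke--Lebesgue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $m_n(w)$ be the least volume of a convex body of constant width $w$ in hyperbolic $n$-space, and let $v_n(w)$ be the volume of the ball of that width. We prove that
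\[
 \frac12(\sqrt3-1)^n\le\frac{m_n(w)}{v_n(w)}\le30n\left(\frac{27}{32}\right)^{n/2}
\]
for all $n\ge2$ and $w>0$. We also prove that $(m_n(w)/v_n(w))^{1/n}$ converges for every $w$, to a limit that is nondecreasing in $w$ and lies between $0.82$ and $0.919$. This answers the hyperbolic versions of two questions of Schramm.

The upper bound adapts the Euclidean construction of Arman, Bondarenko, Nazarov, Prymak, and Radchenko. The main step is a converse to that construction. After a body is slightly thickened, the points opposite to most of its boundary lie near a single sphere. In one more dimension they become contact points of a ball of Jung's radius, and so they generate an acute cone. The limiting rate is thereby expressed through Gaussian integrals associated with acute cones. We do not determine its exact value.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Hy^n$, $n\ge2$, be hyperbolic space of curvature $-1$. A convex body $K\subset\Hy^n$ has \emph{constant width} $w>0$ if its diameter is $w$ and it contains every geodesic segment of length $w$ that starts at a boundary point in the direction opposite to an outer normal. Write $v_n(w)$ for the volume of a ball of radius $w/2$, and
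\[
 m_n(w)=\inf\{\Vol(K):K\subset\Hy^n\text{ has constant width }w\}.
\]
The hyperbolic Blaschke--Lebesgue problem concerns $m_n(w)$. We study it for large $n$. Hyperbolic space has no dilations, so the dependence on $w$ is part of the problem.

\subsection{Historical context}
In the Euclidean plane the minimizer is the Reuleaux triangle, by the theorem of Blaschke and Lebesgue. The corresponding statement in $\Hy^2$ goes back to Ara\'ujo \cite{Araujo} and Leichtweiss \cite{Leichtweiss}; B\"or\"oczky and Sagmeister \cite{BS} give a unified treatment. Several notions of width are used in $\Hy^n$, and the resulting classes of bodies are compared in \cite{BCS,Lassak}.

The high-dimensional theory begins with Schramm \cite{Schramm}. Let $r_n^n$ be the least ratio between the volume of a body of constant width in $\R^n$ and that of the ball of the same width. He proved
\[
 r_n\ge\sqrt{3+\frac2{n+1}}-1,
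\]
and asked whether $r_n$ stays bounded away from $1$ and whether it converges. Arman, Bondarenko, Nazarov, Prymak, and Radchenko \cite{ABNPR} answered the first question with a body built on the positive orthant, which gives $r_n<0.891$ for large $n$. Hall, Prymak, and Sujsuntinukul \cite{HPS} recently obtained exponential upper and lower bounds on the sphere. They record the convergence question as open in both the Euclidean and the spherical setting. We know of no earlier treatment of either question in $\Hy^n$.

Our main theorem answers both there. Put $\kappa=1/\cosh w$ and
\begin{equation}\label{eq:sigmapm}
\begin{split}
 \sigma_-(w)&=\max_{0\le u\le1}\left(\frac{4u(1-u)^2}{1+\kappa u}\right)^{1/4},\\
 \sigma_+(w)&=\max_{0\le u\le1}\sqrt{\frac{1-u}2}\left(1+\sqrt{\frac u{1+\kappa u}}\right).
\end{split}
\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
For all $n\ge2$ and $w>0$,
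\begin{equation}\label{eq:main}
 \boxed{\frac12(\sqrt3-1)^n\le\frac{m_n(w)}{v_n(w)}\le30n\left(\frac{27}{32}\right)^{n/2}.}
\end{equation}
For every $w>0$ the limit
\[
 \sigma(w)=\lim_{n\to\infty}\left(\frac{m_n(w)}{v_n(w)}\right)^{1/n}
\]
exists. It is nondecreasing in $w$ and satisfies
\begin{equation}\label{eq:rate}
 \boxed{0.82<\sigma_-(w)\le\sigma(w)\le\sigma_+(w)\le\sqrt{27/32}.}
\end{equation}
\end{theorem}
In particular, there is an absolute constant $n_0$ such that $m_n(w)<0.92^n\,v_n(w)$ for all $n\ge n_0$ and all widths. As $w\to0$, the interval $[\sigma_-(w),\sigma_+(w)]$ tends to $[0.820\ldots,\,0.890\ldots]$, whose right endpoint is the constant of \cite{ABNPR}. As $w\to\infty$, it tends to
\[
 \left[(16/27)^{1/4},\,(27/32)^{1/2}\right]=[0.877\ldots,\,0.918\ldots].
\]
The exact value of $\sigma(w)$ is left open, as is the shape of the minimizers for $n\ge3$.

\subsection{The proof at a glance}
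By Jung's inequality, a set of diameter $w$ lies in a ball of radius $R$, where $\cosh^2R=\cosh w$. Two points on the boundary of this ball are at distance at most $w$ exactly when they subtend an angle of at most $\pi/2$ at the center. Cones enter through this observation, and the proof has three parts.

\paragraph{From cones to bodies.}
Take a cone in which all inner products are nonnegative, and intersect it with the sphere of radius $R$. The resulting set extends to a body of constant width. Up to a polynomial factor, the volume of this body is bounded by a one-parameter family of Gaussian integrals. The orthant gives the upper bounds in Theorem~\ref{thm:main}.

\paragraph{From bodies to cones.}
A general body is an intersection of balls whose centers lie at many different distances from the circumcenter. For a thin outer parallel body, the center of the ball supporting a boundary point is a Lipschitz function of that point. Concentration of measure then selects one distance, and Minkowski's inequality shows that the remaining balls can be discarded at small cost. The selected sphere may have radius less than $R$, but it lies on a sphere of radius $R$ in $\Hy^{n+1}$.

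\paragraph{The estimate for cones.}
The orthogonal projection onto such a cone retains on average at most half of the squared length of a Gaussian vector. A change of variables turns this into the bound $\sigma_-(w)$. Cartesian powers of one cone give the convergence.

\subsection{Constants and external results}
No step uses machine computation, and all constants are independent of the dimension and of the body. Besides basic hyperbolic geometry, we use the characterization \eqref{eq:complete} of constant width, Moreau's decomposition \eqref{eq:moreau}, and the inequalities of Brunn--Minkowski and Minkowski. Each is stated where it is needed.

\subsection{Organization}
Section~\ref{sec:formula} states the formula for $\sigma(w)$. Section~\ref{sec:contacts} fixes coordinates and proves the lower bound in \eqref{eq:main}. Section~\ref{sec:cones} treats the bodies associated with cones, and Section~\ref{sec:reduction} reduces arbitrary bodies to them. Section~\ref{sec:completion} completes the proofs.

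\section{The cone formula for the limiting rate}\label{sec:formula}
Call a closed convex cone $A\subset\R^n$ \emph{acute} if $A\ne\{0\}$ and $a\cdot a'\ge0$ for all $a,a'\in A$. Let $\Pi_A$ be the Euclidean nearest-point projection onto $A$, and let $g$ be a standard Gaussian vector in $\R^n$. For $t\ge1$ put
\[
 P_A(t)=\E\exp\left(-\frac{t^2-1}2\,|\Pi_Ag|^2\right),
\]
and define
\begin{equation}\label{eq:S}
 S_A(w)=\sup_{0<u<1}\sqrt{2-2u}\;P_A\bigl(\sqrt{\kappa+1/u}\,\bigr)^{1/n},
 \qquad S(w)=\inf_AS_A(w).
\end{equation}
The infimum runs over all acute cones in all dimensions $n\ge1$. Since $P_A$ is nonincreasing and $\kappa$ decreases with $w$, the function $S$ is nondecreasing.

\begin{theorem}[Cone formula]\label{thm:formula}
For every $w>0$,
\[
 \lim_{n\to\infty}\left(\frac{m_n(w)}{v_n(w)}\right)^{1/n}=S(w).
\]
\end{theorem}

\section{Constant width and circumsphere contacts}\label{sec:contacts}
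\subsection{Coordinates}
Identify $x\in\R^n$ with the point $(x_0,x)$ of the hyperboloid, where $x_0=\sqrt{1+|x|^2}$. Any point of $\Hy^n$ can serve as the origin $o$. In these coordinates
\[
 \cosh d(x,y)=[x,y]:=x_0y_0-x\cdot y,
 \qquad \dd\!\Vol=\frac{\dd x}{x_0}.
\]
We write $B(y,r)$ for a closed hyperbolic ball, $\B$ for the Euclidean unit ball, $|X|$ for the Lebesgue measure of a set $X$, and $\omega_n=|\B|$. Sums and dilates of sets are taken in the coordinates.

The line element lies between $|\mathrm dx|/x_0$ and $|\mathrm dx|$. Hence
\begin{equation}\label{eq:bilip}
 d(x,y)\le|x-y|\le(\cosh r)\,d(x,y)\qquad\text{for }x,y\in B(o,r).
\end{equation}
The Euclidean Hessian of $x\mapsto[x,y]$ is
\begin{equation}\label{eq:hessian}
 \frac{y_0}{x_0}\left(I-\frac{xx^t}{x_0^2}\right)\ge x_0^{-3}I.
\end{equation}
In particular, intersections of hyperbolic balls are convex subsets of $\R^n$.

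For $X\subset\Hy^n$ put $X^w=\bigcap_{y\in X}B(y,w)$. A set $K$ is a body of constant width $w$ if and only if it is maximal among sets of diameter at most $w$, that is,
\begin{equation}\label{eq:complete}
 K=K^w;
\end{equation}
see \cite{DeksterWidth,BS}. By Zorn's lemma, every set $X$ of diameter at most $w$ lies in such a body $K$, and then $K\subset X^w$.

Throughout, let
\[
 W=\cosh w,\qquad s=\sinh(w/2),\qquad \cosh R(w)=\sqrt W.
\]
Then $W=1+2s^2$, $\sinh R(w)=\sqrt2\,s$, and $w/2<R(w)<w$. Also
\begin{equation}\label{eq:ball}
 \frac{\omega_ns^n}{\sqrt{1+s^2}}\le v_n(w)\le\omega_ns^n.
\end{equation}

\subsection{A lower bound in every dimension}
We need only the dimension-free form of the hyperbolic Jung theorem \cite{DeksterJung}.

\begin{lemma}[Jung's inequality]\label{lem:jung}
A compact set of diameter at most $w$ lies in a ball of radius $R(w)$.
\end{lemma}
\begin{proof}
Let $B(o,r)$ be a smallest ball containing the set. The origin is a convex combination $\sum_i\lambda_iy_i$ of contact points. Indeed, if all contact points lay in an open half-space through $o$, a small motion of the center into it would reduce the radius. Therefore
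\[
 \cosh^2r=\sum_{i,j}\lambda_i\lambda_j[y_i,y_j]\le W.\qedhere
\]
\end{proof}

The next argument is a hyperbolic form of Schramm's \cite{Schramm}.

\begin{lemma}\label{lem:schramm}
Every body $K$ of constant width $w$ satisfies $\Vol(K)\ge\frac12(\sqrt3-1)^nv_n(w)$.
\end{lemma}
\begin{proof}
Choose $o$ with $K\subset B(o,R(w))$. For a unit vector $e$, the function $y\mapsto\arsinh(y\cdot e)$ is the signed distance from the hyperplane $e^\perp$. Its oscillation on $K$ is at most $w$. After replacing $e$ by $-e$ if necessary, we therefore have $-y\cdot e\le s$ for all $y\in K$.

Let $x=rse$ with $0\le r\le r_*:=\sqrt3-1$. For $y\in K$,
\[
 [x,y]\le\sqrt{W(1+s^2r^2)}+s^2r
 \le\frac{W+1+s^2r^2}2+s^2r
 =W+s^2\left(\frac{r^2}2+r-1\right)\le W.
\]
Thus $x\in K$ by \eqref{eq:complete}. It follows that $K\cup(-K)\supset r_*s\B$. Finally, $\Vol(r_*s\B)\ge r_*^nv_n(w)$, because the density $1/x_0$ decreases along rays.
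\end{proof}

\section{Bodies generated by acute cones}\label{sec:cones}
\subsection{The construction}
For an acute cone $A\subset\R^n$ put
\[
 Y_A=\{y\in-A:|y|=\sqrt2\,s\},\qquad K_A=Y_A^w\cap B(o,R(w)).
\]
When $A$ is an orthant, $K_A$ is the hyperbolic counterpart of the bodies in \cite{ABNPR,HPS}. Write $b(z)=|\Pi_Az|$, so that $b(z)\le|z|$, and let
\begin{equation}\label{eq:M}
 M_A=\bigl\{z\in\R^n:|z|^2+(\kappa-1)b(z)^2+2\sqrt2\,b(z)\le2\bigr\}.
\end{equation}
On $M_A$ we have $b(z)\le1/\sqrt2$. Moreover $M_A\supset\frac12\B$, since $\frac14+\sqrt2<2$.

\begin{lemma}[Cone bodies]\label{lem:body}
One has $K_A=sM_A$ and
\begin{equation}\label{eq:upperM}
 \frac{m_n(w)}{v_n(w)}\le\frac{4|M_A|}{\omega_n}.
\end{equation}
\end{lemma}
\begin{proof}
Since $b(x)=\max\{x\cdot a:a\in A,\ |a|\le1\}$, the conditions $x\in Y_A^w$ and $x_0\le\sqrt W$ together say that
\[
 \sqrt W\,x_0\le W-\sqrt2\,s\,b(x).
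\]
Put $x=sz$, square, and use $2s^2/W=1-\kappa$. The result is the inequality in \eqref{eq:M}. The squaring is reversible, because for $z\in M_A$ the right side is at least $W-s^2>0$. Thus $K_A=sM_A$.

For $y,y'\in Y_A$ we have $[y,y']=W-y\cdot y'\le W$. As $R(w)>w/2$, the set
\[
 X=Y_A\cup B(o,w-R(w))
\]
has diameter at most $w$. Since $X^w=K_A$, some body of constant width $w$ is contained in $K_A$. Now \eqref{eq:ball} gives
\[
 \frac{m_n(w)}{v_n(w)}\le\frac1{\omega_n}\int_{M_A}\sqrt{\frac{1+s^2}{1+s^2|z|^2}}\dd z
 \le\frac1{\omega_n}\int_{M_A}\max\left\{1,\frac1{|z|}\right\}\dd z.
\]
The last integrand is at most $2$ outside $\frac12\B$, and its mean over $\frac12\B$ is $2n/(n-1)\le4$.
\end{proof}

\subsection{Volume and Gaussian integrals}
\begin{lemma}[Volume of a cone body]\label{lem:volume}
For every acute cone $A\subset\R^n$ one has $|M_A|\ge\omega_nS_A(w)^n$. If $n\ge4$, then also
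\[
 |M_A|\le e^2n\,\omega_nS_A(w)^n.
\]
\end{lemma}
\begin{proof}
For $0<u<1$ put
\[
 q_u(z)=|z|^2+\left(\kappa+\frac1u-1\right)b(z)^2,\qquad E_u=\{z:q_u(z)\le2-2u\}.
\]
The function $q_u$ is positively homogeneous of degree two. Integrating $e^{-q_u/2}$ in polar coordinates gives
\[
 |E_u|=\omega_n(2-2u)^{n/2}P_A\bigl(\sqrt{\kappa+1/u}\,\bigr).
\]
Hence $\sup_u|E_u|=\omega_nS_A(w)^n$. The inequality $2\sqrt2\,b\le b^2/u+2u$ shows that $E_u\subset M_A$, which proves the lower bound.

Conversely, let $z\in M_A$ and $u_0=b(z)/\sqrt2\le1/2$. Let $u$ be the least multiple of $1/n$ exceeding $u_0$. Then $u\le3/4$ and $b(z)^2/u\le2u_0$, so
\[
 q_u(z)\le2-4u_0+2u_0\le2-2u+\frac2n\le\left(1+\frac4n\right)(2-2u).
\]
Thus $M_A$ is covered by at most $n$ sets of the form $(1+4/n)^{1/2}E_u$. Each has volume at most $e^2\omega_nS_A(w)^n$.
\end{proof}

The following estimate is closely related to the conic Steiner formula \cite{McCoyTropp} and to the complementarity of statistical dimensions \cite{ALMT}. We give a direct proof.

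\begin{lemma}[Gaussian estimate]\label{lem:gauss}
For every acute cone $A\subset\R^n$ and every $t\ge1$,
\begin{equation}\label{eq:gauss}
 \boxed{P_A(t)\ge t^{-n/2}.}
\end{equation}
\end{lemma}
\begin{proof}
Write $\Pi=\Pi_A$, and let $A^\circ=\{z:z\cdot a\le0\text{ for all }a\in A\}$. By Moreau's theorem \cite{Moreau},
\begin{equation}\label{eq:moreau}
 z=\Pi z+\Pi_{A^\circ}z
\end{equation}
is the unique representation of $z$ as a sum of orthogonal vectors from $A$ and $A^\circ$. Consequently
\[
 T(z)=z-(1-1/t)\Pi z
\]
is a Lipschitz bijection of $\R^n$ with $\Pi(Tz)=\Pi z/t$, and
\[
 |Tz|^2+(t^2-1)|\Pi(Tz)|^2=|z|^2.
\]
Changing variables gives $P_A(t)=\E\,|\det DT(g)|$.

The map $\Pi$ is $1$-Lipschitz and is the gradient of the convex function $b^2/2$. So $D\Pi$ is almost everywhere symmetric, with eigenvalues $\lambda\in[0,1]$. For these, $1-(1-1/t)\lambda\ge t^{-\lambda}$. Jensen's inequality and Gaussian integration by parts yield
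\[
 P_A(t)\ge t^{-\E\tr D\Pi(g)},\qquad
 \E\tr D\Pi(g)=\E\,g\cdot\Pi g=\E|\Pi g|^2.
\]
Acuteness means that $-A\subset A^\circ$. Hence $|\Pi(-g)|\le|\Pi_{A^\circ}g|$, and $|\Pi g|^2+|\Pi(-g)|^2\le|g|^2$. Taking expectations gives $\E|\Pi g|^2\le n/2$.
\end{proof}

For the orthant, independence of the coordinates gives $P_{\R^n_+}(t)=\bigl(\frac12+\frac1{2t}\bigr)^n$. Substituting this and \eqref{eq:gauss} into \eqref{eq:S}, we obtain
\begin{equation}\label{eq:Sbounds}
 \sigma_-(w)\le S(w)\le S_{\R^n_+}(w)=\sigma_+(w).
\end{equation}

\section{Arbitrary bodies: reduction to a single sphere of centers}\label{sec:reduction}
\subsection{Raising the dimension}
We first treat balls whose centers already lie on one sphere.

\begin{lemma}[Cospherical centers]\label{lem:lift}
Let $Y\subset\Hy^n$ be nonempty, of diameter at most $w$, and contained in a sphere of radius $\rho\le R(w)$ about $o$. Then
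\[
 |Y^w|\ge\frac{\omega_{n+1}\,\bigl(s\,S(w)\bigr)^{n+1}}{2\sqrt W\sinh2w}.
\]
\end{lemma}
\begin{proof}
Use coordinates $(x,\xi)\in\R^n\times\R$ on $\Hy^{n+1}$, and regard $\Hy^n$ as the hyperplane $\xi=0$. Let $Z$ be the intersection of the balls of radius $w$ in $\Hy^{n+1}$ with centers in $Y$. Then $Z\subset B(o,2w)$. Since $[(x,\xi),(y,0)]\ge[x,y]$, we get $Z\subset Y^w\times[-\sinh2w,\sinh2w]$, and hence
\begin{equation}\label{eq:Zupper}
 \Vol(Z)\le2\,|Y^w|\sinh2w.
\end{equation}

Choose $h\ge0$ with $\cosh h\cosh\rho=\sqrt W$, and let $o'=(0,\sinh h)$. Every point of $Y$ is at distance $R(w)$ from $o'$. Pass to coordinates with origin $o'$. In these coordinates, all $y,y'\in Y$ satisfy
\[
 |y|=\sqrt2\,s,\qquad y\cdot y'=W-[y,y']\ge0.
\]
Thus $-Y$ generates an acute cone $A\subset\R^{n+1}$. We have $Y\subset Y_A$, so $K_A\subset Z$. On $K_A$ the density of hyperbolic volume is at least $1/\sqrt W$. Lemmas~\ref{lem:body} and~\ref{lem:volume} therefore give
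\[
 \Vol(Z)\ge\frac{s^{n+1}|M_A|}{\sqrt W}\ge\frac{\omega_{n+1}\bigl(s\,S(w)\bigr)^{n+1}}{\sqrt W}.
\]
Hyperbolic volume does not depend on the coordinates, so we may compare with \eqref{eq:Zupper}.
\end{proof}

\subsection{The parallel body and its opposite points}
For the rest of this section fix $w>0$, and let $\delta\in(0,1)$ be so small that
\[
 R(w+2\delta)\le\frac{w+R(w)}2.
\]
Put $w'=w+2\delta$ and $w''=w+4\delta$. The letter $C$ denotes positive constants that depend only on $w$ and may change from line to line.

Let $K\subset\Hy^n$ have constant width $w$, and let $L=\{x:d(x,K)\le\delta\}$. The diameter of $L$ is at most $w'$. By Lemma~\ref{lem:jung} we can choose the origin so that $L\subset B(o,R(w'))$. Then \eqref{eq:complete} gives
\begin{equation}\label{eq:sandwich}
 B\left(o,\frac{w-R(w)}2\right)\subset K\subset L\subset B(o,w).
\end{equation}
In particular the convex set $K\subset\R^n$ contains $C^{-1}\B$. By \eqref{eq:bilip} we have $L\subset K+C\delta\B$, and so
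\begin{equation}\label{eq:LK}
 |L|\le(1+C\delta)^n|K|.
\end{equation}

\begin{lemma}[Opposite points]\label{lem:opposite}
Let $\Phi(x)=\max_{y\in K}[x,y]$. Then
\begin{equation}\label{eq:level}
 L=\{x:\Phi(x)\le\cosh(w+\delta)\}.
\end{equation}
Moreover, there is a map $x\mapsto x^*$ from $\partial L$ to $L$ such that
\[
 d(x,x^*)=w',\qquad |x^*-z^*|\le\frac C\delta\,|x-z|\qquad(x,z\in\partial L).
\]
\end{lemma}
\begin{proof}
For $x\notin K$, let $p(x)$ be its hyperbolic nearest point in $K$. The geodesic from $p(x)$ to $x$ starts along an outer normal of $K$. By the definition of constant width, its continuation by length $w$ beyond $p(x)$ ends at a point of $K$. Together with the triangle inequality, this gives
\[
 \max_{y\in K}d(x,y)=w+d(x,K).
\]
Since $\Phi\le W$ on $K$, equation \eqref{eq:level} follows.

For $x\in\partial L$, let $x^*$ be the point at distance $w'$ from $x$ on the ray from $x$ through $p(x)$. It lies within distance $\delta$ of the endpoint just described, so $x^*\in L$. As $d(x,p(x))=\delta$, the equation of a geodesic on the hyperboloid reads
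\[
 x^*=\frac{(\sinh w')\,p(x)-\sinh(w'-\delta)\,x}{\sinh\delta}.
\]
Nearest-point projection onto a convex set does not increase hyperbolic distances. The Lipschitz bound now follows from \eqref{eq:bilip}.
\end{proof}

\subsection{Concentration on the boundary}
By \eqref{eq:level}, $L$ is a convex body in $\R^n$. Let $\nu(x)$ be its Euclidean outer unit normal, which is unique at almost every boundary point. The \emph{cone measure} of $L$ is the probability measure
\[
 \mu(F)=\frac{|\{\lambda x:x\in F,\ 0\le\lambda\le1\}|}{|L|}
 =\frac1{n|L|}\int_Fx\cdot\nu(x)\dd\mathcal H^{n-1}(x)
\]
on $\partial L$. Concentration for uniformly convex bodies is due to Gromov and Milman \cite{GM}. The proof below follows Arias-de-Reyna, Ball, and Villa \cite{ABV}.

\begin{lemma}[Concentration of the opposite radius]\label{lem:concentration}
There is $n_1=n_1(w,\delta)$ such that, if $n\ge n_1$, then for some $\rho\in(0,R(w')]$ the set
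\[
 F=\{x\in\partial L:|d(o,x^*)-\rho|\le\delta\}
\]
satisfies $\mu(F)\ge1-\delta$.
\end{lemma}
\begin{proof}
Let $F_1,F_2\subset\partial L$ be nonempty closed sets at Euclidean distance at least $\eta$, where $0<\eta\le\sinh w$. Put $\theta=\eta/(4\sinh w)$ and
\[
 G_i=\{\lambda x:x\in F_i,\ 1-\theta\le\lambda\le1\}.
\]
By \eqref{eq:sandwich}, the sets $G_1,G_2\subset L$ are at distance at least $\eta/2$. As soon as $(1-\theta)^n\le1/2$, we have $|G_i|\ge\frac12\mu(F_i)|L|$.

By \eqref{eq:hessian}, the function $\Phi(x)-|x|^2/(2W^3)$ is convex on $L$. Every $z\in(G_1+G_2)/2$ therefore satisfies
\[
 \Phi(z)\le\cosh(w+\delta)-\frac{\eta^2}{32W^3}.
\]
The function $\Phi$ is $2W$-Lipschitz on $\R^n$, and $|z|\le\sinh w$. Hence $(1+c)z\in L$ for $c=\eta^2/(64W^4\sinh w)$. The Brunn--Minkowski inequality, in the form $|(G_1+G_2)/2|^2\ge|G_1||G_2|$, gives
\begin{equation}\label{eq:concentration}
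 \mu(F_1)\mu(F_2)\le4(1+c)^{-2n}.
\end{equation}

Now consider $f(x)=d(o,x^*)=\arsinh|x^*|$. This function is $(C/\delta)$-Lipschitz and takes values in $[w'-R(w'),R(w')]$. Let $\rho$ be a median of $f$. Apply \eqref{eq:concentration}, with $\eta=\delta^2/C$, to the sets $\{f\le\rho\}$ and $\{f\ge\rho+\delta\}$, and then to $\{f\ge\rho\}$ and $\{f\le\rho-\delta\}$. We obtain $1-\mu(F)\le16(1+c)^{-2n}$ for large $n$, where $c>0$ depends only on $w$ and $\delta$.
\end{proof}

\subsection{Discarding the other centers}
Assume $n\ge n_1$. For each $x\in F$, move $x^*$ along its ray from $o$ to the sphere of radius $\rho$. Let $Y$ be the set of points obtained. No point moves by more than $\delta$, so $Y$ has diameter at most $w''$.

\begin{lemma}[One sphere suffices]\label{lem:discard}
The set $L'=Y^{w''}$ satisfies
\begin{equation}\label{eq:discard}
 \boxed{|L'|\le(1+C\delta)^n|K|.}
\end{equation}
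\end{lemma}
\begin{proof}
The set $L'\subset\R^n$ is convex, contains $L$, and lies in $B(o,2w+4)$. Let $h$ be its Euclidean support function. By \eqref{eq:sandwich} we have $x\cdot\nu(x)\ge1/C$. Hence
\[
 h(\nu(x))\le C\,x\cdot\nu(x)\qquad\text{for almost every }x\in\partial L.
\]

Let $x\in F$ be a point at which the normal is unique. The convex set $B(x^*,w')$ contains $L$ and has $x$ on its boundary. Its supporting hyperplane at $x$ also supports $L$, so its support function at $\nu(x)$ equals $x\cdot\nu(x)$. Some point of $Y$ is within distance $\delta$ of $x^*$. Therefore \eqref{eq:bilip} gives
\[
 L'\subset B(x^*,w'+3\delta)\subset B(x^*,w')+C\delta\B,
\]
and so
\[
 h(\nu(x))\le(1+C\delta)\,x\cdot\nu(x)\qquad\text{for almost every }x\in F.
\]

Minkowski's first inequality \cite{Schneider} states that
\[
 \left(\frac{|L'|}{|L|}\right)^{1/n}\le\int_{\partial L}\frac{h(\nu(x))}{x\cdot\nu(x)}\dd\mu(x).
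\]
Since $\mu(F)\ge1-\delta$, the right side is at most $1+C\delta$. Combining this with \eqref{eq:LK} proves \eqref{eq:discard}.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Fix an acute cone $A\subset\R^k$. For $n\ge k$, write $n=jk+r$ with $0\le r<k$. The cone $A_n=A^j\times\{0\}\subset\R^n$ is acute, and $P_{A_n}=P_A^j$. Hence $S_{A_n}(w)^n\le2^{k/2}S_A(w)^{jk}$. Lemmas~\ref{lem:body} and~\ref{lem:volume} give
\[
 \limsup_{n\to\infty}\left(\frac{m_n(w)}{v_n(w)}\right)^{1/n}\le S_A(w).
\]
As $A$ was arbitrary, the upper limit is at most $S(w)$.

For the converse, fix $\delta$ as in Section~\ref{sec:reduction}, let $n\ge n_1(w,\delta)$, and let $K\subset\Hy^n$ have constant width $w$. The set $Y$ constructed above lies on a sphere of radius $\rho\le R(w'')$ and has diameter at most $w''$. So Lemma~\ref{lem:lift} applies with $w''$ in place of $w$. Both $\sinh(w/2)$ and $S(w)$ are nondecreasing in $w$, and $w''\le w+4$. Thus
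\[
 |L'|\ge C^{-1}\omega_{n+1}\bigl(s\,S(w)\bigr)^{n+1}.
\]
By \eqref{eq:sandwich}, $\Vol(K)\ge|K|/W$. Using \eqref{eq:discard} and \eqref{eq:ball}, and taking the infimum over $K$, we find
\[
 \frac{m_n(w)}{v_n(w)}\ge\frac{\omega_{n+1}}{C\,\omega_n}\,(1+C\delta)^{-n}S(w)^{n+1}.
\]
Since $(\omega_{n+1}/\omega_n)^{1/n}\to1$, the lower limit of the $n$th root is at least $S(w)/(1+C\delta)$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:formula}, the limit $\sigma(w)$ exists and equals $S(w)$. It is therefore nondecreasing, and \eqref{eq:Sbounds} places it between $\sigma_-(w)$ and $\sigma_+(w)$. Taking $u=7/25$ in \eqref{eq:sigmapm} and using $\kappa<1$, we get
\[
 \sigma_-(w)^4\ge\frac{567}{1250}>0.82^4.
\]
Writing $u=v^2$ and using $\kappa>0$, we get
\[
 \sigma_+(w)^2\le\max_{0\le v\le1}\frac{(1-v)(1+v)^3}2=\frac{27}{32}.
\]
This proves \eqref{eq:rate}.

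The lower bound in \eqref{eq:main} is Lemma~\ref{lem:schramm}. For $n\ge4$, Lemmas~\ref{lem:body} and~\ref{lem:volume}, applied to the orthant, give
\[
 \frac{m_n(w)}{v_n(w)}\le4e^2n\,\sigma_+(w)^n\le30n\left(\frac{27}{32}\right)^{n/2}.
\]
For $n=2,3$ the right side exceeds $1$, so the ball itself gives the bound.
\end{proof}

\begin{remark}[The remaining gap]
Theorem~\ref{thm:formula} is an equality, so the geometric reduction loses nothing on the exponential scale. The gap between $\sigma_-(w)$ and $\sigma_+(w)$ comes entirely from the estimate of $P_A$. Lemma~\ref{lem:gauss} uses only the mean of $\tr D\Pi_A(g)$ and ignores its fluctuations. If the orthant minimizes $P_A(t)$ among acute cones for every $t\ge1$, then $\sigma(w)=\sigma_+(w)$ for all $w$. We have not proved this.
\end{remark}

\end{document}
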